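\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Dissipative Euler flows]{A short construction of dissipative H\"older continuous Euler flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
De Lellis and Sz\'ekelyhidi proved that every smooth positive function of time is the kinetic energy of a periodic Euler flow which is H\"older continuous with any given exponent $\theta<\frac1{10}$. We give a short, self-contained proof. The perturbations are straight pipe flows with constant amplitudes and constant drift, localized to small space-time cubes by explicit potentials. The argument needs no mollification, flow maps, Schauder estimates or stationary phase. The pressure is zero throughout, and the energy is prescribed by an exact identity.
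\end{abstract}

\maketitle

\section{Introduction}

The velocity $v$ and the pressure $p$ of an ideal incompressible fluid on the three-dimensional torus $\T^3$ obey the Euler equations
\begin{equation}\label{e:euler}
\partial_t v+\dv(v\otimes v)+\nabla p=0,\qquad \dv v=0 .
\end{equation}
Along a $C^1$ solution the kinetic energy $\int|v|^2\,dx$ stays constant. The equations, however, make sense without any differentiability. A continuous pair $(v,p)$ is a \emph{weak solution} if
\begin{equation}\label{e:weak}
\begin{gathered}
\int_\Omega \bigl(v(x,t)-v(x,0)\bigr)\,dx+\int_0^t\!\!\int_{\partial\Omega}\bigl(v\,(v\cdot\nu)+p\,\nu\bigr)\,d\sigma\,ds=0,\\
\int_{\partial\Omega}v(x,t)\cdot\nu\,d\sigma=0
\end{gathered}
\end{equation}
for each time $t$ and each subdomain $\Omega$ with $C^1$ boundary and outer normal $\nu$.

Onsager \cite{Onsager} predicted that weak solutions with
\begin{equation}\label{e:holder}
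|v(x,t)-v(x',t)|\le C|x-x'|^\theta\qquad\text{for all }x,x',t
\end{equation}
must conserve energy when $\theta>\frac13$, and need not do so when $\theta<\frac13$. Constantin, E and Titi \cite{CET} proved the first half, after work of Eyink \cite{Eyink}. The earliest H\"older continuous examples for the second half are due to De Lellis and Sz\'ekelyhidi, who refined their construction of continuous solutions \cite{DS3} to obtain the theorem below \cite[Theorem 1.1]{DS4}. Our purpose is to give a short proof of it.

\begin{theorem}\label{t:main}
Given $0<\theta<\frac1{10}$ and a smooth function $e:[0,1]\to(0,\infty)$, there is a continuous weak solution $(v,p)$ on $\T^3\times[0,1]$ which satisfies \eqref{e:holder} and
\begin{equation}\label{e:energy}
\int_{\T^3}|v(x,t)|^2\,dx=e(t)\qquad\text{for all }t\in[0,1].
\end{equation}
\end{theorem}

The exponent has since been raised to $\frac15$ in \cite{Isett1,BDS,BDIS} and to $\frac13$ by Isett \cite{Isett2}; prescribed energy in the latter range was obtained in \cite{BDSV}. Thus it is only the proof which is new here. The proofs of Theorem \ref{t:main} contained in \cite{DS4,BDS,BDIS,BDSV} all mollify the approximate solution and estimate high derivatives of nonlinear functions of it. They invert the divergence by a nonlocal operator, control it by Schauder estimates and stationary phase, and treat the energy by a separate estimate. The later ones also need estimates for transport equations, and \cite{BDSV} glues exact Euler flows. None of these steps occurs below. The only partial differential equation we solve is $\Delta g=f$ on $\T^3$, for nine fixed smooth functions $f$.

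\begin{remark}\label{r:more}
The proof yields $p\equiv0$, and a single field $v$ which is $\theta$-H\"older continuous in space and time for all $\theta<\frac1{10}$. It therefore also gives the additional regularity stated in \cite[Remark 1.2]{DS4}. It uses only that $e$ is positive and $C^1$.
\end{remark}

\subsection{Frozen coefficients and local potentials}
As in the works just quoted, and ultimately as in Nash \cite{Nash}, we repeatedly add to an approximate solution $v$ a fast oscillation whose self-interaction cancels most of the error $R$. Three features keep this step short.

First, we cover space-time by overlapping cubes of side $2/\mu$ and replace $v$ and $R$ on each cube by their values at the center. The perturbation then depends on $(v,R)$ through finitely many numbers. No derivatives are lost, and only Lipschitz bounds have to be propagated.

Second, on each cube we add straight pipe flows of frequency $\lambda\gg\mu$, translated with the frozen velocity. Both these waves and the accompanying change of the momentum flux $v\otimes v+R$ are spatial derivatives of explicit potentials. Hence they are estimated by the Leibniz rule. Since derivatives have mean zero, $\int(|v|^2+\tr R)\,dx$ does not change at all.

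Third, the pipes can be kept disjoint, although those of overlapping cubes move with different velocities. If $v$ has Lipschitz constant $D$, their relative displacement during the life of a cube is of order $D/\mu^2$. This is a small fraction of the period $1/\lambda$ once $\lambda D/\mu^2$ is below an absolute constant, and then a volume count shows that there is room for all of them. The restriction costs nothing in the exponent: $\lambda D\sim\mu^2$ is exactly the regime in which the relative error $D/\mu$ due to freezing balances the relative error $\mu/\lambda$ due to the cutoffs.

\subsection{Origin of the ingredients}
Freezing the coefficients and localizing waves by potentials go back, for the Euler equations, to the construction of bounded solutions in \cite{DS1,DS2}. Localized waves and stresses were used for H\"older solutions by Isett and Oh \cite{IO}. Translating waves with piecewise constant velocities is an idea of \cite{DS3}. The double exponential decay with power $\frac32$ and the relation $\mu^2\sim\lambda D$ between the frequencies of the cutoffs and of the waves are those of \cite{DS4} (where our $\mu$ corresponds to $\mu D$). The pipes are the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DaS}, who also work with subsolutions of fixed generalized energy.

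The closest earlier construction is that of De Lellis and Kwon \cite{DK}, which concerns the local energy inequality. They localize Mikado flows in space and time, transport them by the flow of a regularized velocity, and keep them disjoint by a choice of shifts. Lemma \ref{l:shifts} is a version of their idea for rigidly translated pipes. For an elementary account of the usual scheme, aimed at some positive exponent, see \cite{BV}. The contribution of this note is to show that, once all coefficients are frozen, the ingredients above suffice by themselves and still reach every $\theta<\frac1{10}$.

\section{The iteration}\label{s:iteration}

\subsection{Notation}
We take $\T^3=\R^3/\Z^3$. This is no restriction, since $(Lv(x/L,t),L^2p(x/L,t))$ is a solution of period $L$ with $L^5$ times the energy of $(v,p)$. Vectors and matrices carry the Euclidean norm. For a function $f$ on $\T^3\times[0,1]$ we put
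\[
\|f\|_0=\sup|f|,\qquad [f]_1=\sup|\nabla_{x,t}f| .
\]
Without subscripts, $\nabla$, $\dv$, $\curl$ and $\Delta$ act in space only. The function $e$ is fixed from now on, and
\[
\rho(t):=\tfrac43\,e(t),\qquad \eta:=\tfrac16\min\rho .
\]

\subsection{The inductive step}

\begin{definition}
A \emph{subsolution} consists of a $C^1$ vector field $v$ and a $C^1$ symmetric matrix field $R$ on $\T^3\times[0,1]$ such that
\begin{gather}
\partial_tv+\dv(v\otimes v+R)=0,\qquad \dv v=0,\label{e:sub}\\
\int_{\T^3}\bigl(|v|^2+\tr R\bigr)\,dx=e(t)\qquad\text{for all }t\in[0,1].\label{e:subenergy}
\end{gather}
\end{definition}

\begin{proposition}\label{p:step}
There is a constant $M=M(e)$ and, for each $V>0$, a constant $A=A(e,V)\ge1$ for which the following holds. Let $0<\eps\le\frac12$ and $D\ge1$, and let $(v,R)$ be a subsolution with $\|v\|_0\le V$ and
\begin{equation}\label{e:bounds}
\|R-\eps^2\rho\,\Id\|_0\le\eta\eps^2,\qquad [v]_1\le D,\qquad [R]_1\le\eps D .
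\end{equation}
Then there is a subsolution $(\bar v,\bar R)$ with $\|\bar v-v\|_0\le M\eps$ which satisfies \eqref{e:bounds} with $\eps$ and $D$ replaced by
\[
\bar\eps=\eps^{3/2},\qquad \bar D=A\eps^{-3}D .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main} and Remark \ref{r:more}]
Put $\eps_n=2^{-(3/2)^n}$, $V=M\sum_{n\ge0}\eps_n$ and $A=A(e,V)$. The pair
\[
v_0=0,\qquad R_0=\tfrac13e\,\Id=\eps_0^2\rho\,\Id
\]
is a subsolution, and it satisfies \eqref{e:bounds} with $\eps_0$ and some $D_0\ge1$. Proposition \ref{p:step} gives inductively subsolutions $(v_n,R_n)$ satisfying \eqref{e:bounds} with $\eps_n$ and $D_n$, where
\[
\|v_{n+1}-v_n\|_0\le M\eps_n,\qquad D_{n+1}=A\eps_n^{-3}D_n .
\]
The first relation keeps $\|v_n\|_0\le V$ at every stage. Since $\eps_{n+1}^6=\eps_n^9$, the second reads $D_{n+1}\eps_{n+1}^6=AD_n\eps_n^6$. Therefore
\[
[v_{n+1}-v_n]_1\le 2D_{n+1}\le 2A^{n+1}D_0\,\eps_n^{-9}.
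\]
The space-time $\theta$-H\"older seminorm of $v_{n+1}-v_n$ is thus at most
\[
\bigl(2\|v_{n+1}-v_n\|_0\bigr)^{1-\theta}[v_{n+1}-v_n]_1^\theta
\le 2M^{1-\theta}D_0\,A^{n+1}\eps_n^{1-10\theta}.
\]
This is summable for every $\theta\in(0,\frac1{10})$, because $\eps_n$ decays double exponentially. So $v_n$ converges uniformly to a field $v$ which lies in $C^\theta(\T^3\times[0,1])$ for all these $\theta$, while $R_n\to0$ uniformly by \eqref{e:bounds}. Apply the divergence theorem to \eqref{e:sub} and let $n\to\infty$ to get \eqref{e:weak} with $p=0$. In the same limit \eqref{e:subenergy} becomes \eqref{e:energy}.
\end{proof}

\subsection{Plan of the proof of Proposition \ref{p:step}}
In Section \ref{s:definition} we define $(\bar v,\bar R)$ in terms of two frequencies $\mu$ and $\lambda$. We estimate these maps in Section \ref{s:estimates} and choose the frequencies in Section \ref{s:proof}.

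\section{Definition of $\bar v$ and $\bar R$}\label{s:definition}

\subsection{The pipes}
The objects in this subsection are fixed once and for all. Let $\be_1,\be_2,\be_3$ be the standard basis, and let $\Xi$ consist of the nine vectors $\be_i$ and $\be_i\pm\be_j$, $i<j$. For $\xi\in\Xi$, the closed line $L_\xi=\{s\xi:0\le s\le1\}$ is a subgroup of $\T^3$. Each sum $L_\xi+L_{\xi'}$ is a smooth image of a square, hence a compact null set. We can therefore fix $r\in(0,1)$ such that
\begin{equation}\label{e:r}
\text{the $3r$-neighborhood of each $L_\xi+L_{\xi'}$ has volume less than $\tfrac1{729}$.}
\end{equation}

Average a nonnegative bump function supported in $B_r(0)$ over the translations in $L_\xi$. This gives a nonconstant $\phi_\xi\in C^\infty(\T^3)$, supported in the $r$-neighborhood of $L_\xi$, with $\xi\cdot\nabla\phi_\xi=0$. Harmonic functions on $\T^3$ are constant, so
\[
\psi_\xi:=\Delta^2\phi_\xi
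\]
does not vanish identically, and we normalize $\phi_\xi$ so that $\int_{\T^3}\psi_\xi^2=1$. By Fourier series there is $g_\xi\in C^\infty(\T^3)$ with $\Delta g_\xi=\psi_\xi^2-1$. The function $\xi\cdot\nabla g_\xi$ is harmonic with mean zero, so it vanishes. Set
\[
F_\xi:=\xi\times\nabla\phi_\xi,\qquad G_\xi:=g_\xi\,\xi\otimes\xi .
\]
Since $\curl F_\xi=(\Delta\phi_\xi)\,\xi$, we have
\begin{equation}\label{e:profiles}
\Delta\curl F_\xi=\psi_\xi\,\xi,\qquad \Delta G_\xi=(\psi_\xi^2-1)\,\xi\otimes\xi,\qquad \dv G_\xi=0 .
\end{equation}

\subsection{The frequencies and the cubes}
Let $v,R,\eps,D,V$ be as in Proposition \ref{p:step}. Until Section \ref{s:proof}, $\mu$ and $\lambda$ are arbitrary integers with
\begin{equation}\label{e:range}
3\le\mu\le\lambda,\qquad 2\lambda D\le r\mu^2 .
\end{equation}

Let $Z$ be the finite set of points of $\T^3\times[0,1]$ whose four coordinates are multiples of $1/\mu$. For $z\in Z$ let $Q_z$ be the open space-time cube with center $z$ and side $2/\mu$, intersected with $\T^3\times[0,1]$. It meets at most $3^4=81$ of these cubes, itself included. Their centers, as well as all points of $Q_z$, lie within distance $2/\mu$ of $z$.

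Fix $\chi\in C_c^\infty((-1,1)^4)$ with $\sum_{k\in\Z^4}\chi^2(\cdot-k)=1$. Put $\chi_z=\chi(\mu(\cdot-z))$ on $Q_z$ and $\chi_z=0$ elsewhere. Then $\sum_{z\in Z}\chi_z^2=1$ on $\T^3\times[0,1]$.

\subsection{The amplitudes}
The part of the stress to be removed is
\[
P:=R-\eps^3\rho\,\Id .
\]
Write $\xi^{\otimes2}=\xi\otimes\xi$ and $s^\pm=\max\{\pm s,0\}$. Like every symmetric matrix, $P$ satisfies
\[
P=\sum_i\Bigl(P_{ii}-\sum_{j\ne i}|P_{ij}|\Bigr)\be_i^{\otimes2}
+\sum_{i<j}\Bigl(P_{ij}^+(\be_i+\be_j)^{\otimes2}+P_{ij}^-(\be_i-\be_j)^{\otimes2}\Bigr).
\]
All nine coefficients are nonnegative, because \eqref{e:bounds} and $\eps\le\frac12$ give
\[
P_{ii}-\sum_{j\ne i}|P_{ij}|\ge(\eps^2-\eps^3)\rho-3\eta\eps^2\ge0 .
\]
Their square roots at the points $z\in Z$ are \emph{numbers} $a_{z,\xi}\ge0$ with
\begin{equation}\label{e:amplitudes}
P(z)=\sum_{\xi\in\Xi}a_{z,\xi}^2\,\xi\otimes\xi,\qquad
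a_{z,\xi}^2\le\tr P(z)\le3(\|\rho\|_0+\eta)\,\eps^2 .
\end{equation}

\subsection{The shifts}
For each index $I=(z,\xi)\in Z\times\Xi$ we write $a_I=a_{z,\xi}$ and define
\[
u_I:=v(z),\qquad y_I(x,t):=\lambda(x-tu_I)+h_I,\qquad W_I:=a_I\,\chi_z\,\psi_\xi(y_I)\,\xi .
\]
Here $h_I\in\T^3$ is a constant shift. As $\lambda$ is an integer, $y_I$ is a well defined map into $\T^3$.

\begin{lemma}\label{l:shifts}
The shifts can be chosen so that at each point of $\T^3\times[0,1]$ at most one of the fields $W_I$ is nonzero.
\end{lemma}

\begin{proof}
We choose the shifts one at a time, in any order. Let $I=(z,\xi)$ be the next index, and let $t_z$ be the time coordinate of $z$. Only earlier indices $J=(z',\xi')$ with $Q_z\cap Q_{z'}\ne\emptyset$ matter, and there are at most $81\cdot9=729$ of them. For such $J$ we have $|u_J-u_I|\le2D/\mu$ and
\[
y_I-y_J=h_I-c_J+\lambda(t-t_z)(u_J-u_I),\qquad\text{where } c_J:=h_J-\lambda t_z(u_J-u_I).
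\]
On $Q_z$ the term $\lambda(t-t_z)(u_J-u_I)$ has length at most $2\lambda D/\mu^2\le r$, by \eqref{e:range}. Suppose that $W_I$ and $W_J$ are both nonzero at some point. There $y_I$ is within $r$ of $L_\xi$, and $y_J$ is within $r$ of $L_{\xi'}=-L_{\xi'}$. Hence $h_I$ lies in the $3r$-neighborhood of $c_J+L_\xi+L_{\xi'}$. By \eqref{e:r} these neighborhoods, one for each $J$, do not cover $\T^3$. Take $h_I$ outside their union.
\end{proof}

We fix such shifts. The sum $W:=\sum_IW_I$ then satisfies
\begin{equation}\label{e:disjoint}
W\otimes W=\sum_IW_I\otimes W_I .
\end{equation}

\subsection{The velocity $\bar v$ and the stress $\bar R$}
For a vector field $X$, the symmetric matrix field
\[
\cS X:=\nabla X+(\nabla X)^T-(\dv X)\,\Id
\]
satisfies the familiar identity $\dv\cS X=\Delta X$. For $I=(z,\xi)$ we introduce the potentials
\[
U_I:=a_I\lambda^{-3}\curl\bigl[\chi_zF_\xi(y_I)\bigr],\qquad H_I:=a_I^2\lambda^{-2}\chi_z^2\,G_\xi(y_I),
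\]
and we set
\begin{equation}\label{e:wave}
w_I:=\Delta U_I,\qquad T_I:=\Delta H_I-\cS\dv H_I-\cS(\partial_t+u_I\cdot\nabla)U_I .
\end{equation}
These fields are smooth and supported in $Q_z$, and $T_I$ is symmetric. Clearly $\dv w_I=0$. The first two terms of $T_I$ have the same divergence, so $\dv T_I=-(\partial_t+u_I\cdot\nabla)w_I$. As $u_I$ is constant, this means
\begin{equation}\label{e:linear}
\partial_tw_I+\dv\bigl(u_I\otimes w_I+w_I\otimes u_I+T_I\bigr)=0 .
\end{equation}

Now let $w:=\sum_Iw_I$ and $\bar v:=v+w$, and define the symmetric matrix field $\bar R$ by
\begin{equation}\label{e:newR}
\bar v\otimes\bar v+\bar R=v\otimes v+R+\sum_I\bigl(u_I\otimes w_I+w_I\otimes u_I+T_I\bigr).
\end{equation}
By \eqref{e:linear}, the pair $(\bar v,\bar R)$ solves \eqref{e:sub}. By \eqref{e:wave}, each entry of the sum in \eqref{e:newR} is a sum of spatial derivatives, so its integral over $\T^3$ vanishes at every time. Taking the trace shows that \eqref{e:subenergy} persists. Hence $(\bar v,\bar R)$ is a subsolution.

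\section{Estimates on the perturbation and on the stress}\label{s:estimates}

From here on $C$ denotes constants which depend only on $e$ and $V$. We estimate a function and its first derivatives together, in the norm
\[
\|f\|_*:=\|f\|_0+\lambda^{-1}[f]_1 .
\]
It satisfies $\|fg\|_*\le\|f\|_*\|g\|_*$. Since the cubes have bounded overlap, we also have
\begin{equation}\label{e:overlap}
\Bigl\|\sum_If_I\Bigr\|_*\le C\max_I\|f_I\|_*
\end{equation}
whenever each $f_I$, $I=(z,\xi)$, is supported in $Q_z$. The constant here is absolute, and the same inequality holds for $\|\cdot\|_0$.

\begin{lemma}\label{l:wave}
For $I=(z,\xi)$ put $E_I:=T_I-W_I\otimes W_I+a_I^2\chi_z^2\,\xi\otimes\xi$. Then
\[
\|W_I\|_*+\|w_I\|_*\le C\eps,\qquad \|w_I-W_I\|_*+\|E_I\|_*\le C\eps\,\frac\mu\lambda .
\]
Moreover $\|w\|_0\le M\eps$, where $M$ depends only on $e$.
\end{lemma}

\begin{proof}
Consider the four fields in \eqref{e:wave}:
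\[
\Delta U_I,\qquad \Delta H_I,\qquad \cS\dv H_I,\qquad \cS(\partial_t+u_I\cdot\nabla)U_I .
\]
Up to the factor $a_I$ or $a_I^2$, each is $\lambda^{-k}$ times a homogeneous constant coefficient operator of order $k\in\{2,3\}$, applied to the product of a cutoff $\zeta\in\{\chi_z,\chi_z^2\}$ and a profile $F_\xi(y_I)$ or $G_\xi(y_I)$. By the Leibniz rule, each component is a sum of boundedly many terms
\begin{equation}\label{e:term}
c\,\lambda^{-j}(\partial^j\zeta)\,\Psi(y_I),\qquad 0\le j\le3 .
\end{equation}
Here $\partial^j$ is a space-time derivative of order $j$, and $\Psi$ belongs to a fixed finite family of smooth functions on $\T^3$. The constant $c$ satisfies $|c|\le C\eps$, by \eqref{e:amplitudes} and $|u_I|\le V$. We have $\|\partial^j\zeta\|_*\le C\mu^j$ because $\mu\le\lambda$, and $\|\Psi(y_I)\|_*\le C$ because $|\nabla_{x,t}y_I|\le C\lambda$. So the term \eqref{e:term} has norm at most $C\eps(\mu/\lambda)^j$.

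It remains to identify the terms with $j=0$, in which all derivatives fall on the profile. By \eqref{e:profiles} and $(\partial_t+u_I\cdot\nabla)y_I=0$, in the four fields they add up, respectively, to
\[
W_I,\qquad a_I^2\chi_z^2\bigl(\psi_\xi^2(y_I)-1\bigr)\,\xi\otimes\xi,\qquad 0,\qquad 0 .
\]
The second expression equals $W_I\otimes W_I-a_I^2\chi_z^2\,\xi\otimes\xi$. Thus $w_I-W_I$ and $E_I$ contain only terms with $j\ge1$, and the two estimates follow.

Finally, $w_I=\Delta U_I$ involves spatial derivatives only, so $u_I$ does not enter its coefficients $c$. The bound $\|w_I\|_0\le C\eps$ therefore holds with a constant independent of $V$, and \eqref{e:overlap} for $\|\cdot\|_0$ gives the last claim.
\end{proof}

\begin{proposition}\label{p:stress}
There is a constant $C_0=C_0(e,V)>0$ such that, under \eqref{e:range},
\[
\|w\|_*\le C_0\,\eps,\qquad \|\bar R-\eps^3\rho\,\Id\|_*\le C_0\,\eps\,\frac\mu\lambda .
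\]
\end{proposition}

\begin{proof}
Lemma \ref{l:wave} and \eqref{e:overlap} give
\begin{equation}\label{e:sums}
\|W\|_*+\|w\|_*\le C\eps,\qquad \|w-W\|_*+\Bigl\|\sum_IE_I\Bigr\|_*\le C\eps\,\frac\mu\lambda ,
\end{equation}
which includes the first claim. By \eqref{e:amplitudes} and \eqref{e:disjoint},
\[
\sum_IT_I=\sum_IE_I+W\otimes W-\sum_z\chi_z^2P(z).
\]
We insert this in \eqref{e:newR}, expand $\bar v\otimes\bar v$ and use $\sum_z\chi_z^2=1$ to find
\begin{equation}\label{e:split}
\begin{aligned}
\bar R-\eps^3\rho\,\Id={}&\sum_IE_I+(W-w)\otimes W+w\otimes(W-w)\\
&+\sum_z\chi_z^2\bigl(P-P(z)\bigr)+\sum_I\bigl((u_I-v)\otimes w_I+w_I\otimes(u_I-v)\bigr).
\end{aligned}
\end{equation}
The first line on the right has norm at most $C\eps\mu/\lambda$, by \eqref{e:sums}.

The second line is the error due to freezing. If $f$ and $q$ are $C^1$ and $f$ is supported in $Q_z$, then $|q-q(z)|\le2[q]_1/\mu$ on the support of $f$, whence
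\[
\|(q-q(z))f\|_*\le\frac{2[q]_1}\mu\|f\|_*+\frac{[q]_1}\lambda\|f\|_0\le\frac{3[q]_1}\mu\|f\|_* .
\]
We apply this with $(q,f)=(P,\chi_z^2)$ and with $(q,f)=(v,w_I)$. In the first case $[P]_1\le\eps D+C\eps^3\le C\eps D$ and $\|\chi_z^2\|_*\le C$. In the second, $[v]_1\le D$ and $\|w_I\|_*\le C\eps$. By \eqref{e:overlap}, the second line of \eqref{e:split} has norm at most $C\eps D/\mu$. This suffices, since $D/\mu\le\mu/\lambda$ by \eqref{e:range}.
\end{proof}

\section{Proof of Proposition \ref{p:step}}\label{s:proof}

With $C_0$ from Proposition \ref{p:stress}, choose
\[
m=\Bigl\lceil\frac{C_0}{\eta\eps^2}\Bigr\rceil,\qquad \mu=m\Bigl\lceil\frac{2D}r\Bigr\rceil,\qquad \lambda=m\mu .
\]
Then $3\le\mu\le\lambda$ and $2\lambda D/\mu^2=2mD/\mu\le r$, so \eqref{e:range} holds. Also $\lambda\le C\eps^{-4}D$.

Let $(\bar v,\bar R)$ be the subsolution of Section \ref{s:definition}. Lemma \ref{l:wave} gives $\|\bar v-v\|_0\le M\eps$. Since $\bar\eps^2=\eps^3$, Proposition \ref{p:stress} gives
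\[
\|\bar R-\bar\eps^2\rho\,\Id\|_*\le\frac{C_0\eps}m\le\eta\bar\eps^2 ,
\]
which contains the first bound in \eqref{e:bounds}. For the derivatives we obtain
\begin{align*}
[\bar v]_1&\le D+\lambda\|w\|_*\le D+C_0\eps\lambda\le C\eps^{-3}D,\\
[\bar R]_1&\le \eps^3[\rho\,\Id]_1+\eta\eps^3\lambda\le C\eps^{-1}D\le\bar\eps\cdot C\eps^{-3}D .
\end{align*}
These are the other two bounds in \eqref{e:bounds}, with $\bar D=A\eps^{-3}D$ and a constant $A\ge1$ depending only on $e$ and $V$. This proves Proposition \ref{p:step}, and with it Theorem \ref{t:main}. \qed

\end{document}
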